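# A Neumann-series proof of Danchin's well-posedness theorem for the compressible Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin proved that the barotropic compressible Navier–Stokes equations in Lagrangian coordinates are locally well posed in critical Besov spaces, for every initial density bounded away from zero. The hard step is a maximal regularity estimate for a Lamé system whose coefficients are rough and far from constant. We deduce it from the heat equation by a Neumann series: the perturbation is not small, but a high power of it is. The argument gives existence, uniqueness and the estimate at once, and it includes the endpoint $p=1$.

## 1. Introduction

### The theorem

Let $\mu,\lambda,P$ be smooth on $(0,\infty)$, with $\mu>0$ and $2\mu+\lambda>0$. For a matrix $W$ put
$$\sigma(\rho,W)=\mu(\rho)(W+W^T)+\big(\lambda(\rho)\operatorname{tr}W-P(\rho)\big)I .$$
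With $(Dv)_{ij}=\partial_jv^i$ and $(\operatorname{div}S)^j=\sum_i\partial_iS_{ij}$, the equations in $\mathbb R^n$ are
$$\partial_t\varrho+\operatorname{div}(\varrho v)=0,\qquad \partial_t(\varrho v)+\operatorname{div}(\varrho v\otimes v)=\operatorname{div}\sigma(\varrho,Dv).\tag{1}$$
In Lagrangian coordinates, with $X(t,y)=y+\int_0^tu(s,y)\,ds$, they read
$$\rho\det DX=\rho_0,\qquad \rho_0\,\partial_tu=\operatorname{div}\Big[\operatorname{adj}(DX)\,\sigma\big(\rho,Du\,(DX)^{-1}\big)\Big],\qquad u(0)=u_0.\tag{2}$$

Let $1\le p<\infty$ and $s\le n/p$, and let $\dot\Delta_j$ be the homogeneous Littlewood–Paley blocks. The space $\dot B^s_{p,1}$ consists of the tempered distributions $g=\sum_j\dot\Delta_jg$ with finite norm $\sum_j2^{js}\|\dot\Delta_jg\|_p$. We use the same notation for scalar, vector and matrix valued functions. Put
$$B=\dot B^{n/p-1}_{p,1},\qquad \mathcal A_0=\dot B^{n/p}_{p,1},\qquad \mathcal A=\mathbb R\oplus\mathcal A_0,\qquad \mathcal A_+=\{g\in\mathcal A:\inf g>0\}.$$
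Let $F_T=L^1(0,T;B)$, and let $E_T$ be the space of $u\in C([0,T];B)$ with finite norm
$$\|u\|_{E_T}=\|u(0)\|_B+[u]_T,\qquad [u]_T=\|\partial_tu\|_{F_T}+\|Du\|_{L^1(0,T;\mathcal A_0)}.$$
This norm is equivalent, uniformly in $T$, to the usual norm $\|u\|_{L^\infty(0,T;B)}+\|(\partial_tu,\nabla^2u)\|_{F_T}$. For fixed $u$ we have $[u]_T\to0$ as $T\to0$. Finally, $\mathcal M$ is the space of pointwise multipliers of $B$, with the operator norm.

**Theorem 1.** *Let $\rho_*\in\mathcal A_+$ and $u_*\in B$. Assume one of the following.*

*(a) $n\ge2$ and $1\le p<2n$. In this case put $\mathcal D=\mathcal A$.*

*(b) $n\ge1$, $1\le p<\infty$, and $\|\rho_*-\bar\rho\|_{\mathcal M}\le c$ for a constant $\bar\rho>0$, where $c=c(n,p,\bar\rho,\mu,\lambda)>0$ is small. In this case put $\mathcal D=\mathcal A\cap\mathcal M$.*

*Then there are $T>0$ and a neighbourhood $U$ of $(\rho_*,u_*)$ in $\mathcal D\times B$ such that, for each $(\rho_0,u_0)\in U$, system (2) has a solution $(\rho,u)\in C([0,T];\mathcal A)\times E_T$. It is unique in this class, on $[0,T]$ and on every shorter interval $[0,T']$. The density is bounded away from zero, and $\rho-\rho_0\in C([0,T];\mathcal A_0)$. The map $(\rho_0,u_0)\mapsto(\rho,u)$ is Lipschitz on $U$.*

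Case (a) with $p>1$ is the main theorem of Danchin [6], where the density at infinity is normalised to $1$.

That theorem ends by saying that all $n$ and $p$ are allowed if the density is "close enough" to a constant. Section 2 of [6] makes this precise with the multiplier norm, for constant viscosities. Case (b) is this assertion, with variable viscosities allowed. We also use the multiplier norm in the Lipschitz estimate, which [6] does not. This correction is necessary when $n=1$ or $p\ge2n$ (Appendix A), and all other exponents are covered by (a).

### Previous work

Before [6], uniqueness in these spaces was known for $p\le n$, and large densities had been treated by Danchin [5] and by Chen, Miao and Zhang [2]. The range $p<2n$ is optimal for (1) [3, 13]. The Lagrangian contraction scheme used below is that of Danchin–Mucha [8] and Danchin [6]; see also the survey [7].

The scheme is short when the density is nearly constant. For a general density, [6] needs a linear theory with three ingredients:

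- $L^p$ energy estimates for dyadic blocks, based on a weighted nonlinear Bernstein inequality that requires $p>1$;
- two paradifferential commutator lemmas, used in four successive a priori estimates;
- the continuity method, to obtain existence.

Continuous dependence in Eulerian coordinates was proved later, in [11] for small density variations and in [10] for large ones. The latter paper quotes the theorem of [6] and, like [6], splits the coefficient into low and high frequencies.

There are other routes to $L^1$ maximal regularity for the Lamé system: Da Prato–Grisvard theory in bounded domains [9], localisation and resolvent estimates for $n-1<p<2n$ [14], and Gaussian kernel bounds for $n=2,3$ [16]. They are designed for boundaries or for rougher densities, and they use heavier tools.

### What is new

The contribution is the proof of the linear result, Proposition 2. The three ingredients above are replaced by two short lemmas about the ordinary heat equation. One is an explicit kernel computation and the other is the Leibniz rule. No energy estimate, paradifferential commutator estimate, spatial partition of unity or continuity method is needed, and $p=1$ requires no separate treatment. In the nonlinear step, a single estimate gives existence, uniqueness and Lipschitz dependence.

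Two ideas are borrowed from elliptic theory. Comparison with a Laplacian with a large coefficient is classical; see Meyers [15]. Taking powers modulo commutators is Iwaniec's argument for the Beltrami operator [12], used in Besov spaces in [4]. There the commutators are compact, and one needs Fredholm theory and a separate proof of injectivity. Here they are small for short times, so we obtain an inverse directly. To my knowledge, this argument has not been applied to the present problem before.

Sections 2–4 contain the whole proof of Theorem 1. The appendices are not used in it. Appendix B derives the Eulerian form of the theorem.

## 2. Standard facts

We use the following textbook facts from [1, Chapter 2]. Throughout, $T\le1$ and constants do not depend on $T$. Call a function *band-limited* if it lies in $L^p$ and its spectrum is a compact subset of $\mathbb R^n\setminus\{0\}$.

**(F1) Basic properties.** The space $\mathcal A_0$ embeds in the continuous functions vanishing at infinity, and $\|Dg\|_B\simeq\|g\|_{\mathcal A_0}$. Band-limited functions are dense in $\mathcal A_0$ and in $B$. Smooth homogeneous Fourier multipliers of degree $0$ are bounded on both spaces. By Cauchy–Schwarz, $\|u\|_{\mathcal A_0}^2\le C\|u\|_B\|Du\|_{\mathcal A_0}$. Hence $E_T\subset L^2(0,T;\mathcal A_0)$ and
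$$\|u\|_{F_T}+\|Du\|_{F_T}\le C\sqrt T\,\|u\|_{E_T}.\tag{3}$$

**(F2) Products in $\mathcal A$** [1, Corollary 2.54]. We have
$$\|fg\|_{\mathcal A}\le C\big(\|f\|_\infty\|g\|_{\mathcal A}+\|g\|_\infty\|f\|_{\mathcal A}\big).$$

**(F3) Composition** [1, Theorem 2.61]. If $\phi\in C^\infty(0,\infty)$, then $g\mapsto\phi(g)$ is locally bounded from $\mathcal A_+$ to $\mathcal A$. It is therefore locally Lipschitz, since $\phi(g)-\phi(h)=(g-h)\int_0^1\phi'(h+s(g-h))\,ds$.

**(F4) The heat equation.** The map $u\mapsto(\partial_tu-\Delta u,\,u(0))$ is an isomorphism from $E_T$ onto $F_T\times B$, with bounds independent of $T$. This follows from Duhamel's formula and the bound $\|e^{t\Delta}\dot\Delta_jg\|_p\le Ce^{-4^jt/C}\|\dot\Delta_jg\|_p$ of [1, Lemma 2.4].

**(F5) Products in $B$.** If $n\ge2$ and $p<2n$, then $\|fg\|_B\le C\|f\|_{\mathcal A}\|g\|_B$.

The restriction on $n$ and $p$ enters only through (F5), so we recall its proof. For blocks $f_k=\dot\Delta_kf$ and $g_l=\dot\Delta_lg$ it suffices to show that
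$$\|f_kg_l\|_B\le C\,2^{(k+l)n/p-l}\|f_k\|_p\|g_l\|_p .$$
If $|k-l|\ge3$, the product has spectrum in an annulus of size $2^{\max(k,l)}$, and we bound the lower-frequency factor in $L^\infty$ by Bernstein's inequality. Otherwise let $q=\max(1,p/2)$, so that $q\le p\le 2q$ and $q<n$. Bernstein's inequality then gives
$$\|f_kg_l\|_B\le C\sum_{j\le l+C}2^{j(n/q-1)}\|f_k\|_{2q}\|g_l\|_{2q}\le C\,2^{l(2n/p-1)}\|f_k\|_p\|g_l\|_p .$$

## 3. The linear problem

Write $\mu_*=\mu(\rho_*)$ and $\lambda_*=\lambda(\rho_*)$, and put
$$Lu=\rho_*\partial_tu-\operatorname{div}\big(\mu_*(Du+Du^T)+\lambda_*(\operatorname{div}u)I\big).$$

**Proposition 2.** *In both cases of Theorem 1 there are $T_0,C_0>0$ with the following property. For $T\le T_0$, $f\in F_T$ and $u_0\in B$, the problem $Lu=f$, $u(0)=u_0$ has a unique solution $u\in E_T$, and*
$$\|u\|_{E_T}\le C_0\big(\|f\|_{F_T}+\|u_0\|_B\big).$$

### 3.1. Two lemmas on the heat equation

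Assume (a). Let
$$Gf(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds .$$
By (F4), $G$ is an isomorphism from $F_T$ onto $\{u\in E_T:u(0)=0\}$. On vector fields, split $-\Delta=Q_1+Q_2$ with
$$Q_1=\nabla\operatorname{div}-\Delta,\qquad Q_2=-\nabla\operatorname{div},$$
and put $K_i=Q_iG$. The symbols $Q_i(\xi)$ are $|\xi|^2$ times two complementary orthogonal projections. In particular,
$$K_1K_2=K_2K_1=0 .$$
Below, $\|\cdot\|$ without a subscript is the operator norm on $F_T$.

**Lemma 3.** *For all $N\ge1$ we have $\|K_i^N\|\le CN^{n+1}$.*

*Proof.* On the Fourier side, $K_i$ is convolution in time with $Q_i(\xi)e^{-t|\xi|^2}$, $t>0$. So $K_i^N$ is convolution in time with
$$Q_i(\xi)\,\pi_{N-1}(t|\xi|^2),\qquad\text{where }\ \pi_k(s)=\frac{s^ke^{-s}}{k!}.$$
Let $m(t,\xi)$ be this function multiplied by a cutoff $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ that equals $1$ on the annulus of $\dot\Delta_0$. Let $\kappa=\mathcal F_\xi^{-1}m$.

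On $\dot\Delta_jf$, the operator $K_i^N$ is space-time convolution with $2^{j(n+2)}\kappa(4^jt,2^jy)$. Young's inequality, followed by $n+1$ integrations by parts in $\xi$, gives
$$\|K_i^N\|\le\|\kappa\|_{L^1(\mathbb R_+\times\mathbb R^n)}\le C\sum_{|\gamma|\le n+1}\int_0^\infty\!\!\int|\partial_\xi^\gamma m|\,d\xi\,dt .$$
Since $s\pi_k'(s)=k\pi_k(s)-(k+1)\pi_{k+1}(s)$, we have
$$\nabla_\xi\big[\pi_k(t|\xi|^2)\big]=\frac{2\xi}{|\xi|^2}\big(k\pi_k-(k+1)\pi_{k+1}\big)(t|\xi|^2).$$
Therefore $|\partial_\xi^\gamma m|\le CN^{n+1}\sum_{k=N-1}^{N+n}\pi_k(t|\xi|^2)$ on the support of $\chi$. Finally, $\int_0^\infty\pi_k(t|\xi|^2)\,dt=|\xi|^{-2}$ for every $k$. ∎

For operators on $F_T$ that are bounded uniformly in $T$, write $S\approx S'$ if $\|S-S'\|\to0$ as $T\to0$. This relation is compatible with sums and products. By (F5), each $b\in\mathcal A$ acts on $F_T$ by multiplication.

**Lemma 4.** *(i) If $g\in B$, then $g\,\partial_kG\approx0$. (ii) If $b\in\mathcal A$, then $K_ib\approx bK_i$.*

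*Proof.* By (F4) and (F5), $\|g\,\partial_kG\|\le C\|g\|_B$ and $\|K_ib-bK_i\|\le C\|b\|_{\mathcal A}$. Constants commute with $K_i$. By density we may therefore assume that $g$ and $b$ are band-limited. Then $g\in\mathcal A$, and (i) follows from (3) and (F5).

For (ii), let $u=Gf$. By the Leibniz rule, $bu\in E_T$ and $(\partial_t-\Delta)(bu)=bf-[\Delta,b]u$. Thus $G(bf)=bu+G[\Delta,b]u$. Applying $Q_i$ gives
$$K_i(bf)-bK_if=[Q_i,b]u+K_i[\Delta,b]u .$$
Both brackets are first-order differential operators with coefficients in $\mathcal A$. By (3), the right side has norm at most $C_b\sqrt T\,\|f\|_{F_T}$. ∎

### 3.2. Proof of Proposition 2 in case (a)

The operator $L$ is bounded from $E_T$ to $F_T$. Subtracting $e^{t\Delta}u_0$, we may assume that $u_0=0$. Multiplication by $\rho_*$ is an isomorphism of $F_T$, by (F3) and (F5). So it suffices to invert $\rho_*^{-1}LG$ on $F_T$, with a bound that is uniform for small $T$.

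Expanding the divergence gives
$$\rho_*^{-1}L=\partial_t+\alpha_1Q_1+\alpha_2Q_2-\ell,\qquad \alpha_1=\frac{\mu_*}{\rho_*},\quad \alpha_2=\frac{2\mu_*+\lambda_*}{\rho_*},$$
where
$$\ell u=\rho_*^{-1}\big((Du+Du^T)\nabla\mu_*+(\operatorname{div}u)\nabla\lambda_*\big).$$
The coefficients of $\ell$ lie in $B$, and $\alpha_1,\alpha_2\in\mathcal A_+$.

Rescaling time divides $\mu$ and $\lambda$ by any constant we like, so we may assume that $\alpha_1,\alpha_2\le1$. Then the functions $b_i=1-\alpha_i$ satisfy
$$\theta:=\max_i\|b_i\|_\infty<1 .$$
Since $(\partial_t+Q_1+Q_2)G=I$, we obtain
$$\rho_*^{-1}LG=I-H,\qquad H=b_1K_1+b_2K_2+\ell G .$$

Fix $N$ and expand $H^N$. By Lemma 4, up to $\approx$ we may discard $\ell G$ and move every $b_i$ to the left. The mixed products of $K_1$ and $K_2$ vanish. Hence
$$H^N\approx b_1^NK_1^N+b_2^NK_2^N.\tag{4}$$

Take $N=2^k$. Iterating the bound $\|b^2\|_{\mathcal A}\le C\|b\|_\infty\|b\|_{\mathcal A}$ from (F2) gives $\|b_i^N\|_{\mathcal A}\le C^k\theta^{N-1}\|b_i\|_{\mathcal A}$. By Lemma 3, the right side of (4) has norm at most
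$$C^{k+1}N^{n+1}\theta^{N-1}\big(\|b_1\|_{\mathcal A}+\|b_2\|_{\mathcal A}\big).$$
Here $C^k$ is a fixed power of $N$, so this bound tends to $0$ as $k\to\infty$.

Fix $k$ so that the bound is at most $1/4$. By (4) there is $T_0>0$ such that $\|H^N\|\le1/2$ for all $T\le T_0$. Then $I-H$ has the two-sided inverse
$$(I+H+\dots+H^{N-1})(I-H^N)^{-1},$$
which is bounded uniformly for $T\le T_0$. ∎

### 3.3. Proof of Proposition 2 in case (b)

Here the perturbation is itself small. Let $\bar L$ be the operator $L$ with $\bar\rho$ in place of $\rho_*$. The projections with symbols $Q_i(\xi)/|\xi|^2$ split $\bar L$ into two heat operators. So the proposition holds for $\bar L$, by (F1) and (F4).

The difference $(L-\bar L)u$ is the sum of $(\rho_*-\bar\rho)\partial_tu$ and of terms $\partial_k(b\,\partial_lu^m)$, where $b=\mu(\bar\rho)-\mu_*$ or $b=\lambda(\bar\rho)-\lambda_*$. We claim that, for $a,b\in\mathcal A$,
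$$\|a\|_\infty\le C\|a\|_{\mathcal M},\qquad \|b\,Du\|_{L^1(0,T;\mathcal A)}\le\big(C\|b\|_\infty+o(1)\big)\|u\|_{E_T},\tag{5}$$
where $C=C(n,p)$, and $o(1)\to0$ as $T\to0$ for fixed $b$. Granting this, $L-\bar L:E_T\to F_T$ has norm at most $C'c+o(1)$, with $C'=C'(n,p,\bar\rho,\mu,\lambda)$. For small $c$ and $T$, a Neumann series finishes the proof.

For the first bound in (5), take a real band-limited Schwartz function $\psi\ne0$ and put $\psi_\varepsilon=\psi((\cdot-y_0)/\varepsilon)$. Then $\|\psi_\varepsilon\|_B\le C\varepsilon$ and $|\langle g,\psi_\varepsilon\rangle|\le C\varepsilon^{n-1}\|g\|_B$. Hence $\varepsilon^{-n}|\int a\psi_\varepsilon^2|\le C\|a\|_{\mathcal M}$. Let $\varepsilon\to0$.

For the second bound we may assume, by density, that $b$ has compact spectrum. For $j\ge j_0(b)$, the product $b\,\dot\Delta_jDu$ has spectrum in an annulus of size $2^j$. Its norm in $\mathcal A$ is therefore at most $C\|b\|_\infty2^{jn/p}\|\dot\Delta_jDu\|_p$. The blocks with $j<j_0$ contribute at most $C4^{j_0}\|b\|_{\mathcal A}\|u\|_B$ in total, and the time integral of this is $O(T)\|u\|_{E_T}$. ∎

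## 4. Proof of Theorem 1

**Reformulation.** Put $M_u(t)=\int_0^tDu\,ds$, so that $DX=I+M_u$. Then $M_u\in C([0,T];\mathcal A_0)$, with norm at most $[u]_T$. The first equation of (2) says that
$$\rho=R(\rho_0,M_u),\qquad\text{where }\ R(g,M)=g/\det(I+M).$$
For a solution in our class, $\rho$ is bounded. So this equation and continuity in time force $\det DX$ and $\rho$ to stay in $\mathcal A_+$, and all terms of (2) make sense.

The square bracket in (2) has the form
$$V(\rho_0,M_u)Du-\Pi(\rho_0,M_u),$$
where $V(g,M)$ is a linear map on matrices. The entries of $V$ and $\Pi$ are polynomials in $M$, $1/\det(I+M)$, $\mu(R)$, $\lambda(R)$ and $P(R)$. By (F2) and (F3), there is $r_0>0$ such that $R,V,\Pi$ are bounded Lipschitz maps into $\mathcal A$ on the set
$$\|g-\rho_*\|_{\mathcal A}\le r_0,\qquad \|M\|_{\mathcal A}\le r_0,$$
and such that $R\ge\frac12\inf\rho_*$ there.

Since $Lu=\rho_*\partial_tu-\operatorname{div}(V(\rho_*,0)Du)$, system (2) becomes
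$$Lu=\mathcal N(\rho_0,u),\qquad u(0)=u_0,\tag{6}$$
where
$$\mathcal N(\rho_0,u)=(\rho_*-\rho_0)\partial_tu+\operatorname{div}\Big[\big(V(\rho_0,M_u)-V(\rho_*,0)\big)Du\Big]-\operatorname{div}\Pi(\rho_0,M_u).$$

**The estimate.** Let $T\le r\le r_0$. Suppose that $\rho_0,\tilde\rho_0$ are within distance $r$ of $\rho_*$ in $\mathcal D$, and that $[u]_T,[\tilde u]_T\le r$. Then, with $C_1$ independent of $r$ and $T$,
$$\begin{gathered}\|\mathcal N(\rho_0,u)-\mathcal N(\tilde\rho_0,\tilde u)\|_{F_T}\le C_1r\big(\|\rho_0-\tilde\rho_0\|_{\mathcal D}+[u-\tilde u]_T\big),\\ \|\mathcal N(\rho_0,0)\|_{F_T}\le C_1T.\end{gathered}\tag{7}$$

Indeed, $\operatorname{div}$ maps $\mathcal A$ to $B$. The first two terms of $\mathcal N$ come from the bounded products
$$\mathcal M\times F_T\to F_T,\qquad L^\infty(0,T;\mathcal A)\times L^1(0,T;\mathcal A)\to L^1(0,T;\mathcal A),$$
and $\mathcal D$ embeds in $\mathcal M$, by (F5) in case (a). Each of the four factors has size $O(r)$ and is Lipschitz for $\|\rho_0-\tilde\rho_0\|_{\mathcal D}+[u-\tilde u]_T$. The third term is bounded and Lipschitz with values in $L^\infty(0,T;B)$, so integration in time gains a factor $T\le r$. This proves (7).

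**Existence.** Fix $r\le r_0$ with $C_0C_1r\le1/2$. Let $w\in E_{T_0}$ solve $Lw=0$, $w(0)=u_*$. Choose $T\le\min(r,T_0)$ with $[w]_T+C_0C_1T\le r/6$, and put
$$U=\big\{(\rho_0,u_0):\ \|\rho_0-\rho_*\|_{\mathcal D}<r,\ \ C_0\|u_0-u_*\|_B<r/6\big\}.$$

Fix data in $U$. For $u$ in the closed set $\{u\in E_T:[u]_T\le r\}$, define $\Phi(u)\in E_T$ by
$$L\Phi(u)=\mathcal N(\rho_0,u),\qquad \Phi(u)(0)=u_0 .$$
By Proposition 2 and (7),
$$\|\Phi(u)-\Phi(\tilde u)\|_{E_T}\le\tfrac12[u-\tilde u]_T,$$
$$[\Phi(0)]_T\le[w]_T+C_0\big(C_1T+\|u_0-u_*\|_B\big)\le r/3 .$$
Hence $[\Phi(u)]_T\le5r/6$, and $\Phi$ is a contraction of this set into itself. Its fixed point $u$ solves (6) and satisfies $[u]_T<r$.

The density $\rho=R(\rho_0,M_u)$ lies in $C([0,T];\mathcal A)$ and is bounded away from zero. It has the same limit at infinity as $\rho_0$, because $M_u$ vanishes at infinity.

**Lipschitz dependence.** For two data in $U$, Proposition 2 and (7) give
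$$\|u-\tilde u\|_{E_T}\le C_0\|u_0-\tilde u_0\|_B+\tfrac12\|\rho_0-\tilde\rho_0\|_{\mathcal D}+\tfrac12\|u-\tilde u\|_{E_T}.\tag{8}$$
Absorb the last term. The estimate for $\rho-\tilde\rho$ follows because $R$ is Lipschitz.

**Uniqueness.** Let $(\tilde\rho,\tilde u)$ be any solution on $[0,T']$, $T'\le T$, with the same data as $(\rho,u)$. Let $\tau\in(0,T']$ be the largest time with $[\tilde u]_\tau\le r$. Then (8) holds on $[0,\tau]$ and gives $\tilde u=u$ there. So $[\tilde u]_\tau<r$, which forces $\tau=T'$. The densities then agree as well. ∎

## Appendix A. The multiplier norm in (b) cannot be dropped

**Proposition 5.** *Let $n=1$ or $p\ge2n$. If $\mathcal D$ is replaced by $\mathcal A$, the conclusion of Theorem 1 fails at $(\rho_*,u_*)=(1,0)$.*

*Proof.* Suppose that it holds. The data $(1,0)$ give $u=0$, so nearby data give $\|u\|_{E_T}\le r_0$. Let $u_0$ be small in $B$ and let $a$ be a Schwartz function. For small $\varepsilon\ge0$, let $u^\varepsilon$ be the velocity with data $(1+\varepsilon a,u_0)$.

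By assumption, $\|u^\varepsilon-u^0\|_{E_T}\le C\varepsilon\|a\|_{\mathcal A}$. Subtract the equations for $u^\varepsilon$ and $u^0$. Since $V$ and $\Pi$ are Lipschitz, we get $\|\varepsilon a\,\partial_tu^\varepsilon\|_{F_T}\le C\varepsilon\|a\|_{\mathcal A}$. Hence, for small $\varepsilon>0$,
$$\|a\,(u^\varepsilon(t)-u_0)\|_B\le C\|a\|_{\mathcal A},\tag{9}$$
with $C$ independent of $a,u_0,t,\varepsilon$. Also, for each $\varepsilon\ge0$ there is a time $t$ with $\|u^\varepsilon(t)\|_\infty\le C$, because $E_T\subset L^2(0,T;L^\infty)$. (Here $T$ is fixed and constants may depend on it.)

Let $n=1$. Every element of $B$ is the derivative of a function vanishing at infinity, so a compactly supported element has integral zero. Thus (9) gives $\langle u^\varepsilon(t)-u_0,a\rangle=0$ for $a\in C_c^\infty$. Letting $\varepsilon\to0$, we find $u^0(t)=u_0$ for all $t$. This is impossible if $u_0\notin L^\infty$.

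Let $n\ge2$ and $p\ge2n$. The operator $(1-\Delta)^{-1/2}$ maps both $B$ and $L^\infty$ to $L^\infty$. Its kernel $\Gamma$ is positive, integrable, and comparable to $|y|^{1-n}$ near $0$. By (9) and homogeneity,
$$\|(1-\Delta)^{-1/2}(ag)\|_\infty\le C\|a\|_{\mathcal A}\|g\|_B\qquad\text{for all }g\in B .$$
Take $a=g=f\cos(Ny_1)$, with $f$ real and $\hat f\in C_c^\infty$, and evaluate at $0$. As $N\to\infty$ we get
$$\tfrac12\int\Gamma f^2+o(1)\le CN^{2n/p-1}\|f\|_p^2 .$$
For $p>2n$ this is absurd. For $p=2n$, density and duality give $\Gamma\in L^{n/(n-1)}$, which is false. ∎

For $n\ge2$, Schwartz functions belong to $\mathcal M$: in the proof of (F5), take $q=1$ and use $\|f_kg_l\|_1\le\|f_k\|_{p'}\|g_l\|_p$. So for $p\ge2n$, Lipschitz dependence in the Besov norm alone fails even among densities close to $1$ in $\mathcal M$.

## Appendix B. The Eulerian form

**Corollary 6** (the second theorem of [6], with $p=1$ included). *Let $n\ge2$, $1\le p<2n$, $\rho_0\in\mathcal A_+$ and $u_0\in B$. For some $T>0$, system (1) has a solution $(\varrho,v)\in C([0,T];\mathcal A_+)\times E_T$ with these data. Two such solutions agree on their common interval.*

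As in [6], this is a change of variables. We use three standard facts about the inhomogeneous spaces $Y^s=B^s_{p,1}$, $s>0$:

- $Y^s=(L^p,W^{1,p})_{s,1}$ for $s<1$;
- $\|g\|_{Y^{s+1}}\simeq\|g\|_p+\|Dg\|_{Y^s}$;
- $\|fg\|_{Y^s}\le C\|f\|_{\mathcal A}\|g\|_{Y^s}$ for $s\le n/p$.

**Lemma 7.** *There is $\eta>0$ with the following property. If $X$ is $C^1$ and $\|DX-I\|_{\mathcal A}\le\eta$, then $X$ is a diffeomorphism, and composition with $Z=X$ or $Z=X^{-1}$ is bounded on $\mathcal A_0$ and on $B$, uniformly in $X$. For fixed $g\in\mathcal A_0$, the map $X\mapsto g\circ Z\in\mathcal A_0$ is continuous under uniform convergence of $X$. The same holds in $B$ if, in addition, $DX$ converges in $\mathcal A$.*

*Proof.* For small $\eta$, the map $X$ is a bi-Lipschitz diffeomorphism and $(DX)^{-1}$ is bounded in $\mathcal A$. Composition with $Z$ is bounded on $L^p$ and $W^{1,p}$, hence on $Y^s$ for $s<1$. The identities
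$$D(g\circ X)=(Dg\circ X)\,DX,\qquad D(g\circ X^{-1})=\big(Dg\,(DX)^{-1}\big)\circ X^{-1}$$
extend this by induction to all noninteger $s<n/p+1$.

Fix such an $s>n/p$. Since $Y^s\subset\mathcal A_0$, we get
$$\|(\dot\Delta_jg)\circ Z\|_{\mathcal A_0}\le C2^{jn/p}\|\dot\Delta_jg\|_p$$
for $j=0$. The hypothesis is invariant under $X\mapsto2^jX(2^{-j}\cdot)$, so this holds for every $j$. Summing gives the bound on $\mathcal A_0$.

For band-limited $g$, the function $g\circ Z$ is bounded in $Y^s$ and depends continuously on $X$ in $L^p$. By interpolation it does so in $\mathcal A_0$. General $g\in\mathcal A_0$ follow by density.

For $g\in B$, write $g=\operatorname{div}h$ with $h=\nabla\Delta^{-1}g\in\mathcal A_0$. Then
$$g\circ Z=\operatorname{tr}\big(D(h\circ Z)\,(DZ)^{-1}\big),$$
pointwise for band-limited $g$ and by continuous extension in general. The matrix $(DZ)^{-1}$ is $(DX)^{-1}$ or $DX\circ X^{-1}$. So the claims for $B$ follow from those for $\mathcal A_0$ and from (F5). ∎

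*Proof of Corollary 6.* We show that, for short times, $(\rho,u)=(\varrho,v)\circ X$ turns solutions of either system into solutions of the other.

*The flow.* If $u\in E_T$ is given, shorten $T$ so that $[u]_T\le\eta$. Then Lemma 7 applies to $X=\mathrm{id}+\int_0^tu$.

If $v\in E_T$ is given, then $v\in L^1(0,T;W^{1,\infty})$. Its flow $X$ is the uniform limit of the iterates $X_0=\mathrm{id}$, $X_{k+1}=\mathrm{id}+\int_0^tv\circ X_k$. For small $T$, Lemma 7 gives by induction
$$\|DX_{k+1}(t)-I\|_{\mathcal A_0}\le C[v]_T\le\eta .$$
By Fatou's lemma the same bound holds for $X$. Then $\partial_tDX=(Dv\circ X)DX\in L^1(0,T;\mathcal A_0)$, so $DX\in C([0,T];\mathcal A)$.

*Regularity.* In both cases the chain rule gives
$$Du=(Dv\circ X)\,DX,\qquad \partial_tu=(\partial_tv+Dv\,v)\circ X .$$
To justify the second identity, keep $X$ fixed, apply the chain rule to the truncations $\sum_{|j|\le k}\dot\Delta_j$ of the given field, and pass to the limit in $F_T$ using Lemma 7 and (F5). The same two facts show that $u\in E_T$ if and only if $v\in E_T$. By Lemma 7, the class $C([0,T];\mathcal A_+)$ is preserved as well.

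*The equations.* Use continuous test functions $\phi$, compactly supported in $(0,T)\times\mathbb R^n$, with $D\phi$ continuous and $\partial_t\phi\in L^2$. They are admissible by mollification, and $\phi\mapsto\psi=\phi\circ X$ is a bijection of this class. With $J=\det DX$ and $\sigma=\sigma(\varrho,Dv)$, the substitution $x=X(t,y)$ gives
$$\iint\varrho\,(\partial_t\phi+D\phi\,v)=\iint J\rho\,\partial_t\psi$$
for scalar $\phi$, and
$$\iint\Big[\varrho v\cdot(\partial_t\phi+D\phi\,v)-\operatorname{tr}(D\phi\,\sigma)\Big]=\iint\Big[J\rho u\cdot\partial_t\psi-\operatorname{tr}\big(D\psi\operatorname{adj}(DX)\,(\sigma\circ X)\big)\Big]$$
for vector-valued $\phi$. So (1) and (2) are equivalent.

Theorem 1(a) now gives existence and short-time uniqueness for (1). Restarting at the last time up to which two solutions agree gives uniqueness on their whole common interval. ∎
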